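\documentclass[11pt,a4paper]{article}
\usepackage{jheppub}

\newcommand{\ba}{\begin{eqnarray}}
\newcommand{\ea}{\end{eqnarray}}
\newcommand{\Tr}{\textrm{Tr}\,}
\newcommand{\str}{\textrm{str}\,}
\newcommand{\im}{\textrm{Im}\,}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}

\title{The C- and P-Breaking Action for Cold Electroweak\\ Baryogenesis in the Two Higgs-Doublet Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\abstract{Bosonic simulations of cold electroweak baryogenesis in the two Higgs-doublet model (2HDM) represent the fermions by the operator $i(\phi_1^\dagger\phi_2-\phi_2^\dagger\phi_1)\Tr F\tilde F$, with an unknown coefficient $\delta_{\rm C/P}$. We replace this assumption by a calculation. Three selection rules show that the fermion determinant does not contain this operator. We find the four-derivative action that it does contain, in closed form and to all orders in both Higgs doublets. We also compute the real-time force on Chern-Simons number during a homogeneous spinodal roll-off, with no expansion in time derivatives. It is quartic in the Higgs fields, is proportional to $y_t^2\,\im[\lambda_5(\mu_{12}^{2*})^2]$, and has no free parameter. For the benchmark potential it corresponds to an effective $|\delta_{\rm C/P}|\simeq 1\times10^{-3}$ early in the roll-off, compared with $(3\textrm{ to }4)\times 10^{-2}$ for slowly varying fields in the broken phase.}

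\begin{document}

\maketitle

\section{Introduction}

The electroweak anomaly makes it possible for the baryon asymmetry of the Universe to have arisen during electroweak symmetry breaking \cite{KRS}. In the cold version of this idea, the Higgs fields start from a super-cooled state and reach the broken phase through a spinodal instability \cite{GB,KT,TS}. The bosons are then highly occupied and can be evolved classically. The baryon number follows from
\ba
\label{eq:anomaly}
B(t)-B(0)=3\left[N_{\rm cs}(t)-N_{\rm cs}(0)\right]=\frac{3}{8\pi^2}\int\Tr F\wedge F .
\ea
A second Higgs doublet allows the scalar potential to break C. But $N_{\rm cs}$ is odd under P, and only the fermions break P. The outcome therefore depends on the P-odd part of the fermion determinant.

\paragraph{The C- and P-breaking term:}

Building on \cite{TZ}, Tranberg and Wu \cite{TW1} modelled this part by
\ba
\label{eq:ansatz}
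S_{\rm C/P}=-\frac{\delta_{\rm C/P}}{16\pi^2m_W^2}\int d^4x\; i(\phi_1^\dagger\phi_2-\phi_2^\dagger\phi_1)\,\Tr F_{\mu\nu}\tilde F^{\mu\nu}.
\ea
Their simulations reproduce the observed asymmetry for $|\delta_{\rm C/P}|=(2\textrm{ to }3)\times10^{-4}$, and a later scan over potentials lowered this to $(5\textrm{ to }6)\times10^{-5}$ \cite{TW2}. They left open the calculation of the coefficient and of the actual form of the P-odd action. Mou, Saffin and Tranberg \cite{MST} included dynamical fermions with small Yukawa couplings. They inferred $\delta_{\rm C/P}\simeq0.03$, from an asymmetry with a statistical error of $100\%$.

\paragraph{Integrating out the fermions:}

Several ingredients are available. The coupling of the relative Higgs phase to the gauge field was studied for the hot transition in \cite{TZ,MSTV}. Salcedo \cite{Salcedo} obtained the four-derivative P-odd action of a general chiral theory as a five-dimensional Wess-Zumino-Witten term plus a remainder, and this method was applied to Standard Model CP violation in \cite{Smit,Brauner}. Choi and Ohmori \cite{CO} expressed the higher Berry curvature of massive fermions through a superconnection, which is the representation we use. For a single doublet, the P-odd operator of the electroweak chiral Lagrangian and its heavy-fermion coefficient are known \cite{AW,DV,split}. So are the loop-induced $WW$ and $ZZ$ vertices of the pseudoscalar Higgs boson in the vacuum \cite{GHK}. We recover these last two results as special cases.

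\paragraph{Results:}

We obtain three results for the 2HDM. First, the operator (\ref{eq:ansatz}) is not generated. For Yukawa couplings with natural flavour conservation this is exact, and for arbitrary Yukawa matrices it holds in both of the usual expansions. Second, we give the complete four-derivative P-odd action of a fermion doublet coupled to two arbitrary Higgs doublets, Eq.~(\ref{eq:main}). It is a gauge invariant four-dimensional Lagrangian built from two elementary functions. Third, we compute the chemical potential for Chern-Simons number in the early roll-off, Eq.~(\ref{eq:mucs}). There the fermions are light compared with the rate of the instability, so that neither a gradient expansion nor an expansion around the broken vacuum applies.

All results are analytic. They determine the P-breaking input to the baryogenesis calculation in the regimes stated. They do not give the final $n_B/n_\gamma$, which requires the non-linear evolution.

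Section \ref{sec:model} defines the model, and section \ref{sec:setup} sets up the gradient expansion. Section \ref{sec:results} contains the selection rules (\ref{sec:sym}), the four-derivative action (\ref{sec:action}), its heavy-top limit (\ref{sec:heavy}) and the real-time result (\ref{sec:roll}). Section \ref{sec:conclusion} concludes. The longer derivations are in three appendices.

\section{The 2HDM with fermions}
\label{sec:model}

As in \cite{TW1,TW2,MST}, the only gauge field is that of SU(2). We write $D=d+iA$ and $F=dA+iA^2$, and leave wedge products implicit. The doublets $\phi_{1,2}$ have canonical kinetic terms. The potential is
\ba
V&=&-\frac12\left[\mu_{11}^2|\phi_1|^2+\mu_{22}^2|\phi_2|^2+(\mu_{12}^2\phi_1^\dagger\phi_2+\textrm{h.c.})\right]
+\frac{\lambda_1}{2}|\phi_1|^4+\frac{\lambda_2}{2}|\phi_2|^4\nonumber\\
&&+\lambda_3|\phi_1|^2|\phi_2|^2+\lambda_4|\phi_1^\dagger\phi_2|^2+\frac12\left[\lambda_5(\phi_1^\dagger\phi_2)^2+\textrm{h.c.}\right],
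\ea
with the normalization of the mass terms as corrected in \cite{TW2}. For numerical illustration we take parameter set 2 of \cite{TW1},
\ba
\label{eq:bench}
(\mu_{11}^2,\,\mu_{22}^2,\,\mu_{12}^2)=(34673,\;120680,\;10000+11675\,i)\textrm{ GeV}^2 ,
\ea
for which the two vevs are $110$ and $220$ GeV and $v=246$ GeV. We use $m_W=80.4$ GeV and $m_t=173$ GeV, and couple the top quark to the doublet with the larger vev. In formulae, the doublet that couples to the top is always called $\phi_1$. Exchanging the labels only reverses the sign of $\delta_{\rm C/P}$, so we quote magnitudes.

The left-handed doublets couple to the right-handed singlets through $\bar\psi_LM\psi_R+\textrm{h.c.}$, where
\ba
M=\left(\tilde\phi_1Y_1^u+\tilde\phi_2Y_2^u\,,\;\phi_1Y_1^d+\phi_2Y_2^d\right),\qquad \tilde\phi=i\tau_2\phi^*,
\ea
and similarly for the leptons. Natural flavour conservation \cite{GW} means that each type of singlet couples to only one of the doublets. This covers types I, II, X and Y, and also the model simulated in \cite{MST}.

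We denote by $\Gamma$ the P-odd part of the one-loop fermion effective action. In Euclidean space it is the phase of the determinant. The orientation of space-time is fixed by the sign in (\ref{eq:anomaly}). Since SU(2) has no local anomaly, $\Gamma$ is gauge invariant. Its only possible counterterm is a constant times $\int\Tr F^2$, which does not affect the equations of motion.

\section{Setup of the gradient expansion}
\label{sec:setup}

Let $M$ be square and invertible, with gradients small compared with its singular values. On the sum of the left- and right-handed flavour spaces, define
\ba
\nabla=d+i\left(\begin{array}{cc}A&0\\0&0\end{array}\right),\qquad
\cM=\left(\begin{array}{cc}0&M\\M^\dagger&0\end{array}\right),\qquad
\cF_\rho=\nabla^2+\rho\,\nabla\cM+\rho^2\cM^2 .
\ea
Block off-diagonal matrices are taken to anticommute with one-forms, so that $\cF_\rho=(\nabla+\rho\cM)^2$ \cite{Quillen}. The supertrace $\str$ is the left-handed trace minus the right-handed one. At four derivatives, which is the leading order, and at zero temperature,
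\ba
\label{eq:five}
\delta\Gamma=\int\iota_\delta\Omega,\qquad
\Omega=\frac{i}{4\pi^2}\int_0^\infty d\rho\;\str\!\left(\cM\,e^{-\cF_\rho}\right)\Big|_{\textrm{5-form}} .
\ea
Here the parameter of the variation is a fifth coordinate, and $\iota_\delta$ is contraction with that direction. This is the transgression form of \cite{BC,CO}. We need it as a local identity, including its exact part, and we derive it in that sense in appendix \ref{app:heat}. If $\Omega=d\cL$, then $\Gamma=\int\cL$ up to a term with zero variation.

For the explicit evaluation we neglect mixing between generations. Each fermion doublet then has a $2\times2$ mass matrix $M=(\tilde h_u,h_d)$, where $h_u$ and $h_d$ are arbitrary linear combinations of $\phi_1$ and $\phi_2$. Write
\ba
M=V_L\,\textrm{diag}(m_1,m_2)\,V_R^\dagger,\qquad V_L\in\textrm{SU(2)},\quad V_R\in\textrm{U(2)},\qquad r=\ln\frac{m_1}{m_2}.
\ea
The local masses obey $m_1m_2=|h_u^\dagger h_d|$ and $m_1^2+m_2^2=|h_u|^2+|h_d|^2$. Define one-forms $\ell,w,u,z_1,z_2$ and two-forms $f,g$ by
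\ba
\label{eq:frame}
&&L=-iV_L^\dagger DV_L=\left(\begin{array}{cc}\ell&w\\\bar w&-\ell\end{array}\right),\qquad
V_L^\dagger FV_L=\left(\begin{array}{cc}f&g\\\bar g&-f\end{array}\right),\nonumber\\
&&-iV_R^\dagger dV_R=\left(\begin{array}{cc}\ell-z_1&u\\\bar u&-\ell-z_2\end{array}\right).
\ea
Thus $w$ is the $W$ field in the local mass basis, $u$ describes the gradient of the charged Higgs field, and $z_1+z_2=d\arg(h_u^\dagger h_d)$. The forms $w,u,g$ are defined up to a common phase. It cancels in the real, gauge invariant combinations
\ba
W=iw\bar w,\quad U=iu\bar u,\quad S=w\bar u+\bar wu,\quad G_w=w\bar g+\bar wg,\quad G_u=u\bar g+\bar ug .
\ea

\section{Results}
\label{sec:results}

\subsection{Symmetries and selection rules}
\label{sec:sym}

\paragraph{Natural flavour conservation:}

A constant rotation $\phi_2\to e^{i\theta}\phi_2$ is undone by rotating the singlets that couple to $\phi_2$. Such rotations are familiar from spontaneous baryogenesis \cite{CKN}. The singlets do not couple to $A$, so there is no anomaly and the fermion determinant is exactly invariant. The operator (\ref{eq:ansatz}) averages to zero over $\theta$. It is therefore absent to all orders in fields and gradients.

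It follows that the asymmetry in the theory with fermions is invariant under
\ba
(\mu_{12}^2,\lambda_5)\to(e^{i\theta}\mu_{12}^2,\,e^{2i\theta}\lambda_5),
\ea
since the initial ensemble is defined by the mass matrix and transforms with it. In particular, parameter sets 2 and 3 of \cite{TW1} describe the same system. The asymmetry produced by (\ref{eq:ansatz}) was found in \cite{TW2} to vary as $\sin(\theta+\delta\theta)$. Fermions with these Yukawa couplings cannot produce such a dependence.

\paragraph{General Yukawa couplings, symmetric phase:}

Let $K[h]$ be the P-odd action at second order in $h$, for one doublet and one singlet coupled by $\bar\psi_Lh\psi_R$, in an arbitrary gauge background. The temperature is arbitrary, chemical potentials are zero, and no gradient expansion is made. Rephasing the singlet gives $K[ch]=|c|^2K[h]$. CP invariance says that $K$ changes sign under $(h,A)\to(h^*,-A^*)$. The constant gauge transformation $i\tau_2$ maps the latter pair to $(\tilde h,A)$. Hence, at fixed $A$,
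\ba
\label{eq:K}
K[\tilde h]=-K[h].
\ea

The massless propagators are flavour blind. The part of $\Gamma$ quadratic in the Higgs fields is therefore a sum of terms $\pm K[c_+h_++c_-h_-]$, one for each entry of the Yukawa matrices, where $h_\pm=(\phi_1\pm i\phi_2)/\sqrt2$. Average it over the group $Z_4\times Z_4$ generated by $h_+\to\tilde h_+$ and $h_-\to\tilde h_-$. The cross terms vanish because the group contains $h_+\to-h_+$. The remaining terms vanish by (\ref{eq:K}). So the quadratic action has no invariant component. However,
\ba
i(\phi_1^\dagger\phi_2-\phi_2^\dagger\phi_1)=|h_+|^2-|h_-|^2
\ea
is invariant. In any operator basis adapted to this symmetry, $\delta_{\rm C/P}=0$.

\paragraph{General Yukawa couplings, broken phase:}

In (\ref{eq:five}), let $M\to e^{\sigma(x)}M$ with $\sigma$ real. After a rescaling of $\rho$, the only change is a term $\rho\,d\sigma\,\cM$ in $\cF_\rho$. Its contribution to the integrand is proportional to
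\ba
d\sigma\int_0^1ds\;\str\!\left(\cM e^{-s\cF_\rho}\cM e^{-(1-s)\cF_\rho}\right)=0,
\ea
because graded cyclicity makes the supertrace odd under $s\to1-s$. The four-derivative action is thus invariant under a local rescaling $\phi_{1,2}\to e^{\sigma(x)}\phi_{1,2}$, for any Yukawa matrices with invertible $M$. Growth of the two doublets along a fixed direction in field space exerts no P-odd force at this order, whatever their relative phase. For (\ref{eq:ansatz}), such growth drives $N_{\rm cs}$ whenever $\im\phi_1^\dagger\phi_2\neq0$.

\medskip
These rules concern $\Gamma$ as a functional. On a particular background, its effect may still equal that of (\ref{eq:ansatz}) with a background-dependent coefficient. We call such a coefficient $\delta_{\rm eff}$ and compute it in two cases below.

\subsection{The complete four-derivative action}
\label{sec:action}

For each fermion doublet, the P-odd action at four derivatives is $\Gamma=\int\cL$, where
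\ba
\label{eq:main}
8\pi^2\cL&=&(a_1z_1+a_2z_2)\,G_w+\frac b2\,(z_1+z_2)\,G_u-\Big[n\sinh r\;f+\frac b2\,dr\,(z_1-z_2)\Big]S\nonumber\\
&&+\,z_1z_2\left[-\frac13f+\Big(\frac13+n\Big)W+\Big(\frac23-n\Big)U\right],
\ea
and
\ba
\label{eq:coeffs}
b=\frac{\sinh r\cosh r-r}{4\sinh^3r},\qquad
n=\frac{r\cosh r-\sinh r}{2\sinh^3r},\qquad
a_{1,2}=\frac14-\frac{b}{2}\,e^{\mp r}.
\ea
The derivation is in appendix \ref{app:doublet}. For quarks the result is multiplied by $N_c=3$.

No alignment of the two doublets is assumed. This matters after a spinodal transition with two unstable fields, which start with independent SU(2) orientations. The coefficients are bounded, and $a_1=a_2=b=n=1/6$ at equal masses. For $m_2/m_1\to0$ we have $a_1\to1/4$, while $a_2$, $b$ and $n\sinh r$ tend to zero. Every term is odd under C and P and even under CP.

As a check, let both masses come from one doublet $\phi$. Then $u=dr=0$ and $z_1=-z_2=\ell$, and (\ref{eq:main}) becomes
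\ba
\label{eq:single}
\cL=b\sinh r\;\ell\,J,\qquad
\ell=-\frac{\im\phi^\dagger D\phi}{|\phi|^2},\qquad
J=\frac{G_w+2\ell\,d\ell}{8\pi^2}.
\ea
Here $J$ is the Chern-Simons form of $L$. It is the Goldstone-Wilczek current \cite{GoW}, whose spatial integral is $N_{\rm cs}-N_{\rm w}$, with $N_{\rm w}$ the Higgs winding number. In the normalization of \cite{AW,DV}, Eq.~(\ref{eq:single}) gives $|\alpha_{11}|=N_c\,b\,|\sinh r|/32\pi^2$. For $m_2/m_1\to0$ this tends to $N_c/128\pi^2$, the known top quark value at zero weak mixing angle \cite{DV}.

\subsection{Heavy top: the broken phase}
\label{sec:heavy}

In a fast transition, only the top quark can be heavy compared with the gradients. We therefore need the coupling of the phase of $\phi_1$ when the other fermions are massless. Massless doublets contribute nothing to $\Gamma$, because C acts on $A$ as a gauge transformation.

Let $\phi_1\to e^{i\theta_1(x)}\phi_1$, and keep $V_L=(\tilde\phi_1,\phi_1)/|\phi_1|$ at its original value. Then $\theta_1$ appears only in the top mass, so every diagram that depends on it contains a top line. Such a diagram either has no bottom line, or has a top segment between two $W$ vertices. That segment is of order $p/m_t^2$ at small loop momentum $p$. The four-derivative integrand has total dimension $-4$, so it behaves at worst as $1/(m_t^2p^2)$ and is infrared integrable. The limit $m_b\to0$ thus commutes with the gradient expansion for these terms.

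We may therefore put $u=0$, $z_1=\ell-d\theta_1$, $z_2=-\ell$ and $r\to\infty$ in (\ref{eq:main}). Including colour, the dependence on $\theta_1$ is
\ba
\label{eq:top}
\Delta\Gamma=-\int d\theta_1\left(\frac12J+\frac{G_w}{32\pi^2}\right).
\ea
For a gauged texture with $F=0$, a uniform phase velocity is a chemical potential $-\dot\theta_1/2$ for $N_{\rm cs}-N_{\rm w}^1$. This is the kind of bias on which the mechanism of \cite{TZ} relies.

To second order in the gauge field, (\ref{eq:top}) reads
\ba
\Delta\Gamma=\int\theta_1\left(\frac34\,q_W+\frac12\,q_Z\right),\qquad q_W=\frac{g\bar g}{4\pi^2},\quad q_Z=\frac{f^2}{4\pi^2}.
\ea
Around real vevs, (\ref{eq:ansatz}) is $-\delta_{\rm C/P}(v_1v_2/m_W^2)\int(\theta_1-\theta_2)(q_W+q_Z)$. In unitary gauge $\theta_1=(v_2^2/v^2)(\theta_1-\theta_2)$. The charged and neutral fields then require different coefficients,
\ba
\label{eq:late}
\delta_{\rm eff}^W=-\frac34\,\frac{m_W^2}{v^2}\,\frac{v_2}{v_1},\qquad
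\delta_{\rm eff}^Z=-\frac12\,\frac{m_W^2}{v^2}\,\frac{v_2}{v_1}.
\ea
For the benchmark their magnitudes are $0.040$ and $0.027$.

The vacuum triangle diagram \cite{GHK} provides a check. A small phase $\theta$ of $m_1$ changes the left-left propagator by a term proportional to $\theta\,m_1^2\,\gamma\cdot(p-p')/[(p^2+m_1^2)(p'^2+m_1^2)]$. Close the loop with a fermion of mass $m'$ and two gauge fields of Euclidean momenta $k_{1,2}$. The $\epsilon$-tensor part then has the form factor
\ba
\label{eq:triangle}
I(m')=\int\frac{dx_1dx_2\;(x_1+x_2)\,m_1^2}{(x_1+x_2)m_1^2+x_3m'^2+x_1x_3k_1^2+x_2x_3k_2^2+x_1x_2(k_1+k_2)^2},
\ea
where $x_i\geq0$ and $x_1+x_2+x_3=1$. At zero momentum $I(m_1)=1/3$ and $I(m_2)=2a_1$. The vertex $-\theta\,[I(m_1)f^2+I(m_2)g\bar g]/8\pi^2$ thus reproduces the dependence of (\ref{eq:main}) on the mass ratio.

\subsection{Light top: the spinodal roll-off}
\label{sec:roll}

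At the start of the transition all fermion masses are small compared with the growth rate of the Higgs fields. We now expand in the mass and keep the full time dependence. Take a homogeneous mass for one member of a doublet,
\ba
\label{eq:mass}
m(t)=c_1e^{\gamma_1t}+ic_2e^{\gamma_2t},\qquad c_{1,2}\textrm{ real},
\ea
with the fermions in their vacuum in the distant past. Consider a weak gauge field of long wavelength that grows as $e^{\omega t}$. In appendix \ref{app:real} we show that the isospin-symmetric P-odd force on it is that of a term $\mu_{\rm cs}N_{\rm cs}$ in the Lagrangian. To second order in $m$,
\ba
\label{eq:response}
\mu_{\rm cs}=\frac{C}{2}\,\im(m^*\dot m),\qquad
C=f_2[\gamma_-,-\gamma_-,\bar\omega]-\frac13f_3[\gamma_-,-\gamma_-,\bar\omega,\bar\omega].
\ea
Here $\gamma_\pm=(\gamma_2\pm\gamma_1)/2$ and $\bar\omega=\omega+\gamma_+$. Square brackets denote divided differences, and
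\ba
\label{eq:fn}
f_k(y)=\sum_{x\in\{\gamma_+,-\gamma_+,\bar\omega\}}\frac{(y-x)^k\ln|y-x|}{\prod_{x'\neq x}(x-x')}.
\ea
Coinciding nodes are understood as limits.

To apply this, choose the phase of $\phi_2$ so that $\mu_{12}^2>0$. In this basis the quartic coupling is
\ba
\hat\lambda_5=\lambda_5\,(\mu_{12}^{2*})^2/|\mu_{12}^2|^2 .
\ea
Let $\gamma_A^2>\gamma_B^2$ be the eigenvalues of the matrix $\mu_{ij}^2/2$, with $\gamma_A^2>0$. The eigenmodes are defined by
\ba
\phi_1=\cos\alpha\,\phi_A-\sin\alpha\,\phi_B,\quad
\phi_2=\sin\alpha\,\phi_A+\cos\alpha\,\phi_B,\quad
\sin2\alpha=\frac{|\mu_{12}^2|}{\gamma_A^2-\gamma_B^2}.
\ea
We follow the homogeneous neutral solution that leaves the origin along the fastest mode, $\phi_A=\varphi+O(\varphi^3)$, with real $\varphi\propto e^{\gamma_At}$.

At cubic order $\im\phi_A$ has no source, since at $\phi_B=0$ the potential depends only on $|\phi_A|$. The only source for $\chi=\im\phi_B$ is the term $-\im\hat\lambda_5\,\sin2\alpha\,\varphi^3\chi$ in $V$. Hence
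\ba
\ddot\chi-\gamma_B^2\chi=\frac12\,\im\hat\lambda_5\,\sin2\alpha\;\varphi^3,\qquad
\chi=\frac{\im\hat\lambda_5\,\sin2\alpha}{2(9\gamma_A^2-\gamma_B^2)}\;\varphi^3 .
\ea
The top mass is $m=y_t(\cos\alpha\,\varphi+i\sin\alpha\,\chi)$, apart from real $O(\varphi^3)$ terms that do not contribute at this order. It has the form (\ref{eq:mass}) with $\gamma_1=\gamma_A$ and $\gamma_2=3\gamma_A$, and $\im(m^*\dot m)=y_t^2\gamma_A\sin2\alpha\,\varphi\chi$. Summing over colour, and writing $C=\hat C/\gamma_A^2$, we find
\ba
\label{eq:mucs}
\mu_{\rm cs}=\frac{3\,\hat C\,y_t^2\;\im\hat\lambda_5}{\gamma_A\,(9\gamma_A^2-\gamma_B^2)}\;|\phi_1|^2|\phi_2|^2 .
\ea
The relative corrections at one loop are of order $y_t^2\varphi^2/\gamma_A^2$ and $\lambda_i\varphi^2/\gamma_A^2$. The other fermions enter in proportion to their squared Yukawa couplings.

Two values of $\omega$ are of particular interest. A static gauge field has $\omega\to0$. A field sourced by the Higgs current, which is bilinear in the unstable mode, has $\omega=2\gamma_A$. For these,
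\ba
\label{eq:Cvalues}
\omega\to0:&\quad&\hat C=\frac{32}{27}\ln2-\frac12\ln3-\frac19=0.161,\nonumber\\
\omega=2\gamma_A:&\quad&\hat C=\frac{64}{675}\ln2-\frac{3}{20}\ln3+\frac{5}{36}\ln5-\frac1{45}=0.102 .
\ea
Both are non-zero. The top quark therefore does convert the C violation of the potential into a force on Chern-Simons number. Its sign is that of $\im\hat\lambda_5$, whichever SU(2) direction the Higgs field rolls in.

On the same solution, and in the basis with $\mu_{12}^2>0$, the operator (\ref{eq:ansatz}) gives
\ba
\mu_{\rm cs}=-\frac{2\delta_{\rm C/P}}{m_W^2}\,\frac{d}{dt}\im\phi_1^\dagger\phi_2=-\frac{8\gamma_A\delta_{\rm C/P}}{m_W^2}\,\varphi\chi .
\ea
This has the same time dependence as (\ref{eq:mucs}), so the two agree for the constant
\ba
\label{eq:early}
\delta_{\rm eff}=-\frac{3\hat C}{16}\,y_t^2\,\frac{m_W^2}{\gamma_A^2}\,\sin2\alpha .
\ea
The benchmark (\ref{eq:bench}) has $\gamma_A=248$ GeV, $\sin2\alpha=0.337$ and $y_t^2=1.24$. Thus
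\ba
|\delta_{\rm eff}|=1.3\times10^{-3}\quad(\omega\to0),\qquad
|\delta_{\rm eff}|=0.84\times10^{-3}\quad(\omega=2\gamma_A).
\ea
This matching is possible only when $\mu_{12}^2$ is real. In any other basis, including those of parameter sets 2 and 3 of \cite{TW1}, Eq.~(\ref{eq:ansatz}) gives a force growing as $e^{2\gamma_At}$. The force from the fermions grows as $e^{4\gamma_At}$.

\section{Conclusion and outlook}
\label{sec:conclusion}

We have calculated the C- and P-breaking input to cold baryogenesis in the 2HDM, which was a free parameter in \cite{TW1,TW2}. The operator used there is not part of the fermion determinant. The leading action for slowly varying fields is (\ref{eq:main}), and the force on Chern-Simons number in the early homogeneous roll-off is (\ref{eq:mucs}). Expressed through the old parameter, the benchmark potential has
\ba
|\delta_{\rm eff}|\simeq1\times10^{-3}\quad\textrm{(early roll-off)},\qquad
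|\delta_{\rm eff}|\simeq(3\textrm{ to }4)\times10^{-2}\quad\textrm{(broken phase)}.
\ea

Both values exceed the $(2\textrm{ to }3)\times10^{-4}$ required in \cite{TW1}. This is encouraging, but it does not establish successful baryogenesis. That requirement was obtained with an operator that responds to the radial growth of the Higgs fields, whereas the forces found here respond to the motion of their phases. The published relation between $\delta_{\rm C/P}$ and $n_B/n_\gamma$ can therefore not be carried over.

The next step is to evolve the bosonic fields with the action derived here. The main difficulty is at the zeros of the Higgs fields, where winding number changes and the gradient expansion fails. A simulation with a dynamical top quark would cover these regions, and (\ref{eq:top}) and (\ref{eq:mucs}) give two analytic limits against which to test it. It would then be possible to compare the required $\im\hat\lambda_5$ with the bounds from electric dipole moments.

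\appendix

\section{The phase of the determinant}
\label{app:heat}

In this appendix we allow general left- and right-handed gauge fields. Let $\epsilon=\pm1$ on the left- and right-handed flavour spaces, and put $\kappa=\gamma_5\epsilon$ and $c^\mu=\gamma^\mu\kappa$. The $c^\mu$ anticommute with $\cM$ and obey $\{c^\mu,c^\nu\}=-2\delta^{\mu\nu}$. The Hermitian operator $\cD=c^\mu\nabla_\mu+\cM$ equals the Euclidean Dirac operator $D_F$ on $\kappa=1$, and $D_F^\dagger$ on $\kappa=-1$. From $\delta\ln\det D_F=\int_0^\infty dt\,\Tr(e^{-tD_F^\dagger D_F}D_F^\dagger\,\delta D_F)$ we obtain the standard covariantly regulated variation
\ba
\label{eq:var}
2i\,\delta\Gamma=-\int_0^\infty dt\;\Tr\!\left(\kappa\,\delta\cD\,\cD\,e^{-t\cD^2}\right).
\ea
Moreover $\cD^2=-\nabla_\mu\nabla_\mu+\cF$, where $\cF=\cF_{\rho=1}$ with $dx^\mu$ replaced by $c^\mu$.

We use a version of Getzler's power counting \cite{Getzler}. Call the \emph{excess} of a term its number of derivatives on background fields minus its Clifford degree. A field strength counts as two derivatives and $\delta A$ as one. Both $\cF$ and $\delta\cD$ have excess zero, and contracting two $c$'s raises the excess by two. The spinor trace with $\kappa$ selects Clifford degree four. The four-derivative terms are therefore those of excess zero, and in them the $c^\mu$ can be treated as $dx^\mu$.

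The factor $c^\mu\partial_\mu$ in $\cD$ lowers the excess by one when it acts on the separation of the two points of the heat kernel. We thus need the kernel up to excess one, at first order in the separation $x$. In radial gauge the gauge potential has excess two and drops out. Only the term $x^\nu\nabla_\nu\cF$ in the expansion of $\cF(x)$ remains. The mean position at time $st$ of a free path from $0$ to $x$ is $sx$, so the relevant terms are
\ba
\langle x|e^{-t\cD^2}|0\rangle=\frac{e^{-x^2/4t}}{(4\pi t)^2}\left[e^{-t\cF}-t\int_0^1ds\,s\,e^{-(1-s)t\cF}\,x^\nu\nabla_\nu\cF\,e^{-st\cF}\right].
\ea
Let $Q(s)=e^{-(1-s)t\cF}\cM e^{-st\cF}$. The Bianchi identity $[\nabla+\cM,\cF]=0$ gives $\nabla\cF=[\cF,\cM]$. Hence, at excess zero,
\ba
\langle0|\cD e^{-t\cD^2}|0\rangle=\frac{1}{(4\pi t)^2}\left[Q(1)-\int_0^1ds\,s\,Q'(s)\right]=\frac{1}{(4\pi t)^2}\int_0^1ds\,Q(s).
\ea

Insert this in (\ref{eq:var}). The spinor trace gives $\pm4$ times the four-form part of the supertrace. If the variation is labelled by a fifth coordinate $x^5$, then $\cF$ acquires the term $dx^5\,\delta(\nabla+\cM)$. By Duhamel's formula, the $dx^5$ component of $\str(\cM e^{-t\cF})$ is then $\pm t\int ds\,\str[\delta(\nabla+\cM)\,Q(s)]$. So $\delta\Gamma=\int\iota_\delta\Omega$, with
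\ba
\Omega=\pm\frac{i}{8\pi^2}\int_0^\infty\frac{dt}{t^3}\,\str\!\left(\cM e^{-t\cF}\right)\Big|_5
=\pm\frac{i}{4\pi^2}\int_0^\infty d\rho\;\str\!\left(\cM e^{-\cF_\rho}\right)\Big|_5 ,
\ea
where $t=\rho^2$. The integral converges at both ends.

The sign is a choice of orientation. The identity $\partial_\rho\,\str e^{-\cF_\rho}=-d\,\str(\cM e^{-\cF_\rho})$ gives
\ba
d\Omega=\mp\frac{1}{24\pi^2}\left(\Tr F_L^3-\Tr F_R^3\right).
\ea
Couple a probe field $\mathcal{B}$ to fermion number, so that $\delta\Gamma=-\int\delta\mathcal{B}\,j$. The upper sign then gives $dj=\Tr F^2/8\pi^2$ for each doublet, in agreement with (\ref{eq:anomaly}). This proves (\ref{eq:five}). For SU(2) alone, $\Tr F^3=0$ and $\Omega$ is closed.

\section{Reduction to a four-form}
\label{app:doublet}

We first show that $\Omega=d\cL$, with $\cL$ depending on nine unknown functions. We then compute enough terms of $\Omega$ to fix them.

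\paragraph{General form:}

Write $M=e^{\sigma+i\vartheta}\,V e^{\vec\eta\cdot\vec\tau}$ with $V\in\textrm{SU(2)}$, and choose the gauge $V=1$. By section \ref{sec:sym}, $\Omega$ does not depend on $\sigma$. Consider the path $(sA,s\vec\eta)$, $0\le s\le1$. At $s=0$ only $d\vartheta$ is left, so $\Omega$ vanishes there. Since $\Omega$ is closed, integrating it along the path gives a smooth four-form $\cL$ with $d\cL=\Omega$.

This four-form inherits the symmetries of $\Omega$. It is invariant under constant right-handed U(2) rotations, so it is a polynomial in $dr,z_j,w,u,f,g$ and their conjugates, with coefficients depending on $r$. It is odd under C, which acts as $(z_j,f,w,u,g)\to-(z_j,f,\bar w,\bar u,\bar g)$. The remaining neutral bilinears of degree below four are
\ba
T=i(w\bar u+u\bar w),\qquad H_w=i(w\bar g-\bar wg),\qquad H_u=i(u\bar g-\bar ug).
\ea
The forms $W,U,T,H_w,H_u$ are C-odd, while $S,G_w,G_u,g\bar g$ and $WU$ are C-even. There are thirteen C-odd four-forms:
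\ba
fS,\quad dr\,H_w,\quad dr\,H_u,\quad z_jG_w,\quad z_jG_u,\quad dr\,z_jS,\quad z_1z_2\times\{f,W,U,T\}.
\ea

Let $\zeta=z_1-z_2$, and let $\hat d=d+2i\ell$ act on charged forms. The definitions (\ref{eq:frame}) give $\hat dw=g$, $\hat du=i\zeta u$, $\hat dg=2ifw$ and $d\ell=f-W$. It follows that
\ba
\label{eq:ds}
&&dz_1=-dz_2=f-W+U,\qquad df=dW=-H_w,\qquad dU=dH_w=0,\nonumber\\
&&dS=G_u-\zeta T,\qquad dT=\zeta S-H_u,\qquad dG_w=2g\bar g+4fW .
\ea
By subtracting total derivatives of $H_w$, $H_u$ and $z_jS$, multiplied by functions of $r$, we remove in turn $dr\,H_w$, $dr\,H_u$ and $z_jG_u$. This leaves
\ba
\label{eq:gen}
8\pi^2\cL'&=&(a_1z_1+a_2z_2)G_w+c\,fS+dr\,(e_1z_1+e_2z_2)S\nonumber\\
&&+\,z_1z_2\,(p_ff+p_WW+p_UU+p_TT).
\ea
From (\ref{eq:ds}), the following monomials occur in $8\pi^2d\cL'$ with the coefficients shown:
\ba
\label{eq:table}
\begin{array}{c|c||c|c}
z_jf^2&p_f&dr\,z_jG_u&e_j\\
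z_jg\bar g&-2a_j&dr\,z_1z_2W&dp_W/dr\\
fG_u&c&dr\,z_1z_2U&dp_U/dr\\
z_1z_2H_w&-p_f-p_W&z_1fW&p_W-p_f-4a_1\\
z_1z_2H_u&-p_T&z_1fU&p_U+p_f
\end{array}
\ea

\paragraph{Terms of the five-form:}

We evaluate $\Omega$ in the basis where $M$ is diagonal. Let $E$ be the odd matrix mapping the right-handed space to the left-handed one, and put $P=EE^\dagger$. Define
\ba
\xi_j=dm_j+im_jz_j,\qquad \beta_1=m_1w-m_2u,\qquad \beta_2=m_2w-m_1u .
\ea
The flavour components of $\cF$ are $\cF_{jj}=m_j^2+Y_j$, $\cF_{12}=iX$ and $\cF_{21}=iX'$, where
\ba
&&Y_{1,2}=N_{1,2}\pm ifP,\qquad N_j=\xi_jE+\bar\xi_jE^\dagger,\nonumber\\
&&X=\beta_2E-\beta_1E^\dagger+gP,\qquad X'=\bar\beta_1E-\bar\beta_2E^\dagger+\bar gP .
\ea
We use $N_j^2=2im_jdm_jz_j\,(2P-1)$, $\{N_j,P\}=N_j$ and $PN_jP=0$.

Let $\iota$ be the contraction with $\iota\,dm_j=m_j$ that annihilates the other generators. Then $\iota\,\str e^{-\cF}=-\str(\cM e^{-\cF})$, and so
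\ba
\label{eq:rule}
8\pi^2\Omega=-2i\int_0^\infty\frac{d\rho}{\rho}\,\left[\iota\,\str e^{-\cF}\big|_6\right]_{m_j\to\rho m_j}.
\ea

At zeroth order in $X$, the six-form containing $dm_j$ is $-\frac i3\sum_je^{-m_j^2}m_jdm_jz_jf^2$. It contributes $-\frac13(z_1+z_2)f^2$ to (\ref{eq:rule}), so $p_f=-1/3$.

At second order, with $s_1=s$, $s_2=1-s$ and $\Delta=s_1m_1^2+s_2m_2^2$,
\ba
\str e^{-\cF}\supset-\int_0^1ds\,e^{-\Delta}\,\Sigma,\qquad \Sigma=\str\!\left(e^{-s_1Y_1}Xe^{-s_2Y_2}X'\right).
\ea
A term of $\Sigma$ of degree $2k$ in the masses contributes $i\,(k-1)!\int ds\,\iota\Sigma/\Delta^k$ to $8\pi^2\Omega$. The six-form terms that contain $\bar g$ and at least one $\xi_j$ or $\bar\xi_j$ are
\ba
\Sigma&\supset&ig\bar g\sum_js_j^2m_jdm_jz_j
+if\bar g\left[\Big(\frac{s_1^2}{2}-s_1s_2\Big)\xi_1\beta_1-\Big(\frac{s_2^2}{2}-s_1s_2\Big)\bar\xi_2\beta_2\right]\nonumber\\
&&-\,is_1s_2\,\bar g\left[s_2m_2dm_2z_2\,\xi_1\beta_1+s_1m_1dm_1z_1\,\bar\xi_2\beta_2\right].
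\ea
The terms with $g$ alone follow from the reality of $\Omega$. Applying $\iota$ gives
\ba
8\pi^2\Omega&\supset&-g\bar g\int\frac{ds}{\Delta}\sum_js_j^2m_j^2z_j\nonumber\\
&&-\bigg\{f\bar g\int\frac{ds}{\Delta}\left[\Big(\frac{s_1^2}{2}-s_1s_2\Big)m_1\beta_1-\Big(\frac{s_2^2}{2}-s_1s_2\Big)m_2\beta_2\right]+\textrm{c.c.}\bigg\}\nonumber\\
&&+\bigg\{\bar g\int ds\,\frac{s_1s_2m_1m_2}{\Delta^2}\Big[s_1m_1(dr\,z_1-iz_1z_2)\beta_2\nonumber\\
&&\hspace{4cm}-\,s_2m_2(dr\,z_2+iz_1z_2)\beta_1\Big]+\textrm{c.c.}\bigg\}.
\ea
Now use $s_1m_1\beta_2+s_2m_2\beta_1=m_1m_2w-\Delta u$ and compare with (\ref{eq:table}). This gives $p_W=\frac13+n$ and $p_T=-b$, together with
\ba
\label{eq:ints}
&&a_j=\frac{m_j^2}{2}\int ds\,\frac{s_j^2}{\Delta},\qquad
b=m_1m_2\int ds\,\frac{s_1s_2}{\Delta},\qquad
n=m_1^2m_2^2\int ds\,\frac{s_1s_2}{\Delta^2},\\
&&c=\frac{m_1m_2}{2}\int ds\,\frac{s_1-s_2}{\Delta},\quad
e_1=-m_1^3m_2\int ds\,\frac{s_1^2s_2}{\Delta^2},\quad
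e_2=m_1m_2^3\int ds\,\frac{s_1s_2^2}{\Delta^2}.\nonumber
\ea
With $\Delta=m_1m_2[\cosh r+(s_1-s_2)\sinh r]$ the integrals are elementary. They give (\ref{eq:coeffs}) and $c=-n\sinh r$.

It remains to find $p_U$. At $F=0$, $\Omega$ is odd under the exchange of left and right, which sends $w\leftrightarrow u$ and $z_j\to-z_j$. The entries $dr\,z_1z_2W$ and $dr\,z_1z_2U$ of (\ref{eq:table}) then show that $p_W+p_U$ is constant. At $r=0$, $\Omega$ depends on $w$ and $u$ only through $w-u$, so the entries $z_1fW$ and $z_1fU$ are equal. With $a_1=n=1/6$ this gives $p_U=p_W=1/2$ at $r=0$. Hence $p_U=\frac23-n$ for all $r$.

Finally, (\ref{eq:ints}) gives $e_2-e_1=b$ and $e_1+e_2=db/dr$. Subtracting $d[\frac b2(z_1+z_2)S]$ from (\ref{eq:gen}) removes both $db/dr$ and $T$, and yields (\ref{eq:main}).

The diagonal basis is singular on the locus $m_1=m_2$, which generically has codimension three. There $u$ grows as the inverse distance, while $w-u$ stays bounded. The three-forms we subtracted grow at most as the inverse distance, so they leave no surface term.

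\section{The real-time response}
\label{app:real}

The one-particle Hamiltonian has the block $-\vec\sigma\cdot(\vec p+\vec A)$ for the left-handed field, $\vec\sigma\cdot\vec p$ for the right-handed one, and off-diagonal entries $m$ and $m^*$. We first take $\vec A$ to be Abelian. The spectral flow of the lowest Landau level shows that fermion number follows $\int d^3x\,\vec A\cdot\textrm{curl}\vec A/8\pi^2$, so the orientation agrees with (\ref{eq:anomaly}).

The density matrix obeys $i\dot\varrho=[H,\varrho]$. It starts from $\varrho_0=\frac12+\int\frac{d\nu}{2\pi}G(\nu)$, where $G(\nu)=(i\nu-H_0)^{-1}$. For perturbations $V_ae^{\gamma_at}$ with $\gamma_a>0$, the retarded solution at order $k$ is the sum over orderings of
\ba
e^{(\gamma_1+\dots+\gamma_k)t}\int\frac{d\nu}{2\pi}\,G(\nu+\gamma_1+\dots+\gamma_k)V_k\cdots G(\nu+\gamma_1)V_1G(\nu).
\ea
This is verified by substitution, shifting $\nu$ in one term.

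Let $p$ denote the eigenvalue of $\vec\sigma\cdot\vec p$, of either sign. Then $G_L=1/(i\nu+p)$ and $G_R=1/(i\nu-p)$. For the mass (\ref{eq:mass}), the $c_1c_2$ term in $G_L\,m\,G_R\,m^*G_L$ is
\ba
\Phi(\nu,p)=-\frac{\im(m^*\dot m)}{[(p+i\nu)^2+\gamma_+^2]\,[(p-i\nu)^2+\gamma_-^2]},
\ea
where $\nu$ is the mean of the initial and final frequencies. For $\vec A\propto e^{\omega t+i\vec k\cdot\vec x}$, the induced current is $\langle\partial H/\partial A_i\rangle=\Pi_{ij}A_j$, with
\ba
\label{eq:Pi}
\Pi_{ij}=\int\frac{d\nu\,d^3p}{(2\pi)^4}\,\textrm{tr}\left[\sigma_i\Phi\,\sigma_jG_L(\nu-\bar\omega,\vec p-\vec k)+\sigma_iG_L(\nu+\bar\omega,\vec p+\vec k)\,\sigma_j\Phi\right].
\ea
This integral is ultraviolet convergent.

Since $\Phi$ is even under $(\nu,p)\to(-\nu,-p)$, the two terms contribute equally to the part proportional to $\epsilon_{ijl}k_l$. Insertions from two mass terms with a real relative coefficient are odd under this reflection, and cancel in that part. For SU(2), the insertion carries the projector $P_m$ onto the massive member of the doublet. The isospin-symmetric response is then (\ref{eq:Pi}) times $\frac18\Tr(P_m\{\tau^a,\tau^b\})=\frac14\delta^{ab}$.

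Write $\Phi=\Phi_0+\vec\sigma\cdot\vec\Phi$ and $G_L=G_0+\vec\sigma\cdot\vec G$. The antisymmetric part of the first trace is $2i\epsilon_{ijl}(\Phi_0G_l-\Phi_lG_0)$. Expand it to first order in $\vec k$ and average over angles. With $Z=p+i\nu$ and $\bar Z=p-i\nu$, the P-odd part is
\ba
\label{eq:PiC}
\Pi_{ij}&=&\frac{i\epsilon_{ijl}k_l}{4\pi^2}\,C\;\im(m^*\dot m),\\
C&=&\frac2\pi\int_{-\infty}^\infty\frac{d\nu\,dp\;p^2}{(Z^2+\gamma_+^2)(Z-i\bar\omega)(\bar Z^2+\gamma_-^2)(\bar Z+i\bar\omega)}\left[1-\frac{2p}{3(\bar Z+i\bar\omega)}\right].\nonumber
\ea
A term $\mu_{\rm cs}N_{\rm cs}$ in the Lagrangian exerts the force $\mu_{\rm cs}\,\textrm{curl}\vec A^a/8\pi^2$. Equating this to $-\frac14\Pi_{ij}A_j^a$ gives the first relation in (\ref{eq:response}).

To evaluate $C$, note that $p<0$ gives the complex conjugate of $p>0$. For $p>0$, close the $\nu$ contour on the poles $Z=ix$, with $x\in\{\gamma_+,-\gamma_+,\bar\omega\}$. There $\bar Z=q-ix$, where $q=2p$. The sum of residues is minus a second divided difference in $x$. The factors containing $\bar Z$ are also divided differences: for $R(y)=1/(\bar Z+iy)$,
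\ba
\frac{1}{(\bar Z^2+\gamma_-^2)(\bar Z+i\bar\omega)}&=&-R[\gamma_-,-\gamma_-,\bar\omega],\nonumber\\
\frac{1}{(\bar Z^2+\gamma_-^2)(\bar Z+i\bar\omega)^2}&=&-iR[\gamma_-,-\gamma_-,\bar\omega,\bar\omega].
\ea
So $C$ is the second divided difference in $x$ of
\ba
\textrm{Re}\int_0^\infty dq\left(q^2R[\gamma_-,-\gamma_-,\bar\omega]-\frac i3\,q^3R[\gamma_-,-\gamma_-,\bar\omega,\bar\omega]\right).
\ea
With a large cutoff on $q$,
\ba
\int_0dq\,\frac{q^k}{q+i(y-x)}=-[-i(y-x)]^k\ln[i(y-x)]+\textrm{polynomial},
\ea
up to terms that vanish as the cutoff is removed. The polynomial has degree at most $k\le3$ in $y-x$, and the divided differences annihilate it. Taking the real part gives (\ref{eq:response}) and (\ref{eq:fn}).

For the roll-off, in units of $\gamma_A$, we have $\gamma_+=2$ and $\gamma_-=1$. The values needed are
\ba
\begin{array}{c|c|c}
&\bar\omega=2&\bar\omega=4\\\hline
f_2(1)&\frac14+\frac9{16}\ln3&\frac98\ln3\\[2pt]
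f_2(-1)&\frac34+\frac{15}{16}\ln3&\frac{25}{12}\ln5-\frac98\ln3\\[2pt]
f_2(\bar\omega)&2\ln2&\ln2+\frac32\ln3\\[2pt]
f_3(1)&-\frac14+\frac{27}{16}\ln3&-\frac98\ln3\\[2pt]
f_3(-1)&-\frac94-\frac{81}{16}\ln3&\frac{27}8\ln3-\frac{125}{12}\ln5\\[2pt]
f_3(\bar\omega)&8\ln2&8\ln2+9\ln3
\end{array}
\ea
Together with $f_3'=3f_2+1$, they give (\ref{eq:Cvalues}).

As a check, take $\gamma_1\to0$ and $\gamma_2\ll\omega$, which describes a constant mass with a slowly growing phase. Eq.~(\ref{eq:response}) then gives
\ba
C\to\frac{1-2\ln(\gamma_2/\omega)}{\omega^2}.
\ea
For $m_1\ll\gamma_2\ll\omega$, the triangle (\ref{eq:triangle}) gives the same expression for $I(m_1)/m_1^2$. The vertex below (\ref{eq:triangle}) took its sign and normalization from (\ref{eq:main}). The real-time and heat-kernel calculations, which are independent, therefore agree in both.

\end{document}
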